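\documentclass[10pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\setlist[enumerate]{label=$(\roman*)$,leftmargin=1cm}

\title[Nodal solutions without symmetry]{Infinitely many nodal solutions for sublinear Dirichlet problems without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirichlet problem for $(-\Delta)^su=f(u)$, $0<s\le1$, in any bounded $C^{1,1}$ domain of dimension $N\ge2$, $N>2s$. The reaction behaves like $t^a$ as $t\to0^+$ and like $-|t|^b$ as $t\to0^-$, with $(1-2s)^+<a<b<1$, so it is not a perturbation of an odd function. We prove that for every large integer $k$ there is a solution with exactly $k$ nodal domains, and that these solutions converge to zero. The proof places many positive spikes on a negative background and controls them through a maximum principle which is uniform in their number.
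\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\noindent
Much is known about the number of solutions of a semilinear Dirichlet problem when the reaction $f$ is odd, and much less when it is not. If $f$ is odd and $f(t)/t\to\infty$ as $t\to0$, Clark's theorem leads to infinitely many solutions converging to zero \cite{C,ABC,W}. A long-standing question is whether the symmetry is needed, given that $f(t)/t$ crosses all the eigenvalues in any case. In general domains, the positive answers we know of require $f$ to be odd up to a term which vanishes to sufficiently high order at the origin \cite{H,K,ZZ}. For the parallel question on superlinear problems, see \cite{BL,MP2}.
\vskip2pt\noindent
In this paper we answer the question for reactions whose leading term is far from odd. We consider
\begin{equation}\label{p}
\begin{cases}
(-\Delta)^su=f(u)&\text{in $\Omega$}\\
u=0&\text{in $\Omega^c$,}
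\end{cases}
\end{equation}
where $0<s\le1$, $N\ge2$, $N>2s$, and $\Omega\subset\R^N$ is a bounded domain of class $C^{1,1}$. The model reaction is
\begin{equation}\label{model}
f(t)=(t^+)^a-(t^-)^b,\qquad (1-2s)^+<a<b<1.
\end{equation}
For $s\ge1/2$, and up to replacing $u$ with $-u$, this covers all pairs of distinct exponents in $(0,1)$.
\vskip2pt\noindent
In the absence of symmetry, nodal solutions are usually found by the method of Dancer and Du \cite{DD}, as mountain pass points between the extremal constant sign solutions. Frassu and Iannizzotto \cite{FI} carried this out for the fractional $p$-Laplacian, and raised the case of reactions which are sublinear at the origin in \cite[Remark 4.2]{FI}. Such reactions were later treated in \cite{IL}. These papers provide one nodal solution, however many eigenvalues are crossed.
\vskip2pt\noindent
We prove that for \emph{every} large integer $k$ problem \eqref{p}--\eqref{model} has a solution with exactly $k$ positive nodal domains and one negative nodal domain, and that these solutions tend to zero (Theorem \ref{main}). Only the asymptotic behavior of $f$ at $0^\pm$ matters. Equal exponents are allowed, provided $|f(-t)|/f(t)$ stays below a positive threshold. To our knowledge, the existence of infinitely many solutions is new also for the classical Laplacian.
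\vskip2pt\noindent
The solutions consist of $k$ small positive spikes on a negative background. Solutions of this shape are known when a large parameter is available and the number of spikes is fixed, as in the work of Dancer and Yan on the Lazer--McKenna conjecture \cite{DY} and of Molle and Passaseo on the Fu\v c\'ik spectrum \cite{MP1}. Problem \eqref{p} has no parameter. The spikes are small only because there are enough of them to flatten the background, so their interaction is a leading order effect. We maximize a reduced energy and compare configurations which differ by one spike, an idea we take from Cerami, Passaseo and Solimini \cite{CPS} and Ao, Wei and Zeng \cite{AWZ}. To deal with the long range interaction we use two further tools. First, each spike carries a weight in $[0,1]$, so that it can be switched off continuously within a variational structure. Second, although the linearized equation has many unstable directions, it satisfies a maximum principle away from the spikes once their centers are fixed. Therefore removing a spike lowers the background at all the others.
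\vskip2pt\noindent
Section \ref{sec2} contains some potential theory and the nondegeneracy of the spike profile. In Section \ref{sec3} we rescale the problem and study a single spike. Section \ref{sec4} deals with arbitrary configurations of spikes, and Section \ref{sec5} with the main result.
\vskip4pt\noindent
{\bf Notation:} We write $L=(-\Delta)^s$, $\mu=N-2s$ and $t^\pm=\max\{\pm t,0\}$. The ball of radius $r$ centered at $x$ is $B_r(x)$, and $B_r=B_r(0)$. Right-hand sides given on a subset of $\R^N$ are extended by zero. The letters $c,C$ denote positive constants which may vary from line to line.

\section{Preliminaries}\label{sec2}

\noindent
Let $\|v\|^2$ be the quadratic form of $L$, i.e., the Dirichlet integral if $s=1$ and a multiple of the squared Gagliardo seminorm if $s<1$. Let $I(x)=c_{N,s}|x|^{-\mu}$ be the fundamental solution of $L$, and set
\[Iq=I*q,\qquad \|q\|_*=\sup_{\R^N}I|q|.\]
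For functions supported in a fixed ball we have $\|q\|_1\le C\|q\|_*\le C\|q\|_\infty$.
\vskip2pt\noindent
Given a bounded $C^{1,1}$ domain $D$, let $G_D$ denote its Green function and Green operator, and let ${\rm d}_D=\dist(\cdot,D^c)$. The space $C^0_s(\overline D)$ consists of the functions $v$, vanishing in $D^c$, for which $v/{\rm d}_D^s$ extends continuously to $\overline D$. Its norm is $\|v/{\rm d}_D^s\|_\infty$. The operator $G_D:L^\infty(D)\to C^0_s(\overline D)$ is compact \cite{RS}. A solution of \eqref{p} is a function $u\in C^0_s(\overline\Omega)$ with $u=G_\Omega f(u)$; in particular it is a weak solution of finite energy.
\vskip2pt\noindent
We use the weak and strong maximum principles and Hopf's lemma for $L$ and $L+C$ (see \cite{S,DQ} for $s<1$). We also use interior regularity \cite{RS,S}: bounds on $w$ in $L^\infty(\R^N)$ and on $Lw$ in $C^\theta(B_2)$ give a bound on $w$ in $C^{\theta'}(B_1)$ for all $\theta'<\theta+2s$, where $C^0$ may be read as $L^\infty$. The next lemma follows from the explicit kernels of the ball; the second estimate in \eqref{pois} is the integrated form of the 3G inequality.

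\begin{lemma}\label{pot}
{\rm\cite{CS,CZ}} Let $G$, $P$ be the Green and Poisson operators of $B_r$. Let $w$ be bounded and continuous in $\R^N$. If $Lw$ is bounded in $B_r$, then $w=Pw+G(Lw)$ there. Moreover,
\begin{equation}\label{pois}
|\nabla Pw|\le Cr^{-1}P|w|\ \text{ in $B_{r/2}$},\qquad G(P|w|)\le Cr^{2s}P|w|\ \text{ in $B_r$}.
\end{equation}
Finally, $G1=c(r^2-|x|^2)^s$, and $0\le I(x-y)-G(x,y)\le Cr^{-\mu}$ for $x\in B_r$, $y\in B_{r/2}$.
\end{lemma}

\noindent
Throughout the paper we assume:
\begin{itemize}[leftmargin=1cm]
\item[${\bf H}$] $f:\R\to\R$ is continuous, and
\begin{enumerate}
\item in a punctured neighborhood of $0$, $f$ is $C^1$ and $tf(t)>0$;
\item $\displaystyle\lim_{t\to0^+}\frac{tf'(t)}{f(t)}=a$ and $\displaystyle\lim_{t\to0^-}\frac{tf'(t)}{f(t)}=b$, with $(1-2s)^+<a\le b<1$.
\end{enumerate}
\end{itemize}
Since we look for small solutions, we may suppose that $(i)$ holds in $\R\setminus\{0\}$. We fix $a'\in((1-2s)^+,a)$. The iteration $\theta\mapsto a'\theta+2s$, started at $0$, exceeds $1$ after finitely many steps. So, by interior regularity, bounded solutions of equations with $a'$-H\"older nonlinearities satisfy local $C^{1,\vartheta}$ estimates for some $\vartheta>0$. We call this argument the \emph{bootstrap}. The inequality $a'+2s>1$ also gives the following:

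\begin{lemma}\label{kato}
Let $u_0$ be $C^1$ near a compact set $K$, with $\nabla u_0\ne0$ on $K$. Then $\big\||u|^{a'-1}\chi_{K\cap\{|u|<\eta\}}\big\|_*\to0$ as $\eta\to0$, uniformly for $u$ in a $C^1$-neighborhood of $u_0$.
\end{lemma}
\begin{proof}
Cover $K$ by finitely many uniformly bi-Lipschitz charts whose last coordinate is $u$, and fix $\theta\in((1-2s)^+,a')$. Integrating the kernel in the first $N-1$ variables leaves at most
\[C\int_{-\eta}^{\eta}|x_N-y_N|^{-\theta}|y_N|^{a'-1}\,dy_N\le C\eta^{a'-\theta}.\qedhere\]
\end{proof}

\noindent
We now introduce the spike profile. By \cite[Theorem 1 and Section 3.1]{CHMV}, applied with diffusion exponent $1+1/a$, there is a nonzero, bounded, compactly supported, radially nonincreasing solution of $\rho^{1/a}=(cI\rho-c')^+$, where $c>0$. Compactness of the support forces $c'>0$. After scaling we obtain a radial function $U$ with
\[U=I\rho-1,\qquad \rho=(U^+)^a,\qquad \{U>0\}=B_{R_0}.\]
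By the bootstrap $U\in C^{1,\vartheta}$. Let $e$ be a unit vector and $\bar y$ the reflection of $y$ in $e^\perp$. The kernel
\begin{equation}\label{half}
I(x-y)-I(x-\bar y)
\end{equation}
is positive and symmetric on the half-space $\{x\cdot e>0\}$, where $\partial_e\rho$ is a nonpositive measure. Since $\partial_eU=I\partial_e\rho$, we get $U'(r)<0$ for all $r>0$. For $\tau>0$ set
\[U_\tau(x)=\tau U\big(\tau^{-\frac{1-a}{2s}}x\big),\qquad \rho_\tau=(U_\tau^+)^a,\qquad V_\tau=aU_\tau^{a-1}\chi_{\{U_\tau>0\}}.\]
Then $U_\tau=I\rho_\tau-\tau$, and $\|V_\tau\|_*<\infty$ by Lemma \ref{kato}. Differentiating, we find
\begin{equation}\label{der}
\partial_jU_\tau=I(V_\tau\partial_jU_\tau),\qquad \partial_\tau U_\tau=I(V_\tau\partial_\tau U_\tau)-1,\qquad I(\dv(x\rho))=x\cdot\nabla U+\mu(U+1).
\end{equation}
The mass and the energy of $U_\tau$ are
\[m(\tau)=\int\rho_\tau=m(1)\tau^\gamma,\qquad e(\tau)=\frac12\int\rho_\tau I\rho_\tau-\int\frac{(U_\tau^+)^{a+1}}{a+1}=e(1)\tau^{\gamma+1},\]
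where
\[\gamma=1+\frac{\mu(1-a)}{2s}>1.\]
Testing the last identity of \eqref{der} with $\rho$ gives $e(1)=\frac sN\int\rho I\rho>0$.
\vskip2pt\noindent
The profile is nondegenerate. For the radial part of the proof we slice functions into balls, as suggested by the uniqueness argument of Delgadino, Yan and Yao \cite{DYY}.

\begin{lemma}\label{nondeg}
If $\phi$ is continuous and $\phi=I(V_\tau\phi)$, then $\phi\in{\rm span}\{\partial_1U_\tau,\dots,\partial_NU_\tau\}$.
\end{lemma}
\begin{proof}
We may take $\tau=1$, write $V=V_1$, and assume $\int V\phi\,\nabla U=0$. We must show that $\phi=0$.
\vskip2pt\noindent
Fix a unit vector $e$, and let $\mathcal K$ be the operator with kernel \eqref{half} on $\{x\cdot e>0\}$. Both $\phi_e(x)=\phi(x)-\phi(\bar x)$ and $-\partial_eU>0$ solve $\psi=\mathcal K(V\psi)$. Integrating $|\phi_e|\le\mathcal K(V|\phi_e|)$ against $-V\partial_eU$ gives an equality, so $V\phi_e$ has constant sign in the half-space. By orthogonality it vanishes. Hence $\phi$ is radial.
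\vskip2pt\noindent
Set $\eta=V\phi$. Testing the second identity of \eqref{der} with $\eta$ gives $\int\eta=0$. Therefore $q(r)=r^{-N}\int_0^r\eta(t)t^{N-1}dt$ is bounded, vanishes for $r\ge R_0$, and satisfies
\[\eta=Nq+rq'=\dv(xq),\qquad |rq'|\le CV.\]
Consider the measures $\zeta_t=\dv(x\chi_{B_t})=N\chi_{B_t}-t\,\mathcal H^{N-1}|_{\partial B_t}$. We have
\[\eta=-\int_0^{R_0}q'(t)\zeta_t\,dt,\qquad \dv(x\rho)=\int_0^{R_0}|\rho'(t)|\zeta_t\,dt.\]
The corresponding integrals of total variations have densities bounded by $C(V+|\log|x||)\chi_{B_{R_0}}$, hence bounded potentials. This justifies the use of Fubini's theorem below.
\vskip2pt\noindent
The function $I\chi_{B_t}$ is radially nonincreasing. Since $s\le1$, $I$ is subharmonic away from $0$, so the potential of $\mathcal H^{N-1}|_{\partial B_t}$ is radially nondecreasing in $B_t$. Thus $I\zeta_t$ is radially nonincreasing in $B_t$, and for $r<t$
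\[\mathsf k(r,t):=\int I\zeta_t\,d\zeta_r=-\int_{B_r}x\cdot\nabla I\zeta_t\,dx\ge0.\]
By symmetry $\mathsf k(r,t)\ge0$ for all $r\ne t$. The last identity of \eqref{der} gives
\[\int_0^{R_0}\mathsf k(r,t)|\rho'(t)|\,dt=r^2|\partial B_r||U'(r)|-2s\int_{B_r}|x||\nabla U|\,dx<r^2|\partial B_r||U'(r)|.\]
Suppose $q'\not\equiv0$. By the Cauchy--Schwarz inequality and $\rho'=VU'$,
\[\int\eta I\eta=\iint\mathsf k(r,t)q'(r)q'(t)\,dr\,dt\le\iint\mathsf k(r,t)\frac{q'(r)^2}{|\rho'(r)|}|\rho'(t)|\,dr\,dt<\int_{B_{R_0}}\frac{(rq')^2}{V}\,dx.\]
On the other hand $I\eta=\eta/V$ in $B_{R_0}$, so
\[\int\eta I\eta=\int_{B_{R_0}}\frac{(rq')^2}{V}\,dx+N|\partial B_1|\int_0^{R_0}\frac{(r^Nq^2)'}{V}\,dr.\]
The last integral is nonnegative, as one sees by integrating by parts, because $1/V=U^{1-a}/a$ is decreasing. This contradiction shows that $q=0$, hence $\phi=0$.
\end{proof}

\section{A spike in an external field}\label{sec3}

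\noindent
Let $\varphi_1$ denote the principal Dirichlet eigenfunction of $L$, with maximum $1$, in $\Omega$ or in any dilate of it. The mean value $c_\Omega$ of $\varphi_1^2$ is invariant under dilations. Since $\gamma>b$, we can fix $\kappa\in(0,1/2)$ such that
\begin{equation}\label{kappa}
m(3\kappa)<2^{-10}c_\Omega\kappa^b,\qquad m(1/\kappa)>3\kappa^{-b}.
\end{equation}
Set $J=[\kappa/4,3/\kappa]$ and $\sigma=\kappa/32$. Fix $R>1$ and $T_0>3/\kappa$ such that, for all $\tau\in J$,
\[I\rho_\tau\le\tau/4\ \text{ outside $B_{R-1}$},\qquad \|U_\tau\|_\infty\le T_0-2.\]
We write $B=B_R$. We also fix a vector field $Z(x)=x\chi(x)$, where $\chi\not\equiv0$ is smooth, radial, nonnegative, and supported in a closed ball on which all $U_\tau$, $\tau\in J$, are positive.
\vskip2pt\noindent
For small $\alpha>0$ and $t\ge0$ set
\[f_\pm(t)=\frac{f(\pm\alpha t)}{f(\pm\alpha)},\qquad \beta=\frac{|f(-\alpha)|}{f(\alpha)},\qquad D=\Big(\frac{f(\alpha)}{\alpha}\Big)^{\frac1{2s}}\Omega.\]
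Then $u(x)=-\alpha v\big((f(\alpha)/\alpha)^{1/2s}x\big)$ solves \eqref{p} if and only if
\begin{equation}\label{resc}
Lv=\beta f_-(v^+)-f_+(v^-)\ \text{ in $D$},\qquad v=0\ \text{ in $D^c$}.
\end{equation}
Let $\lambda_1$ be the principal eigenvalue of $D$ and $\nu>0$ a smoothing parameter. Our small parameter is
\begin{equation}\label{eps}
\eps=\beta+\nu+\frac{\lambda_1}{\beta}+\sup_{0<t\le T_0}\Big(\Big|\frac{tf_+'(t)}{f_+(t)}-a\Big|+\Big|\frac{tf_-'(t)}{f_-(t)}-b\Big|\Big).
\end{equation}
As $\eps\to0$ we have $f_+\to t^a$ and $f_-\to t^b$, uniformly in $[0,T_0]$ and in $C^1_{\rm loc}((0,T_0])$.
\vskip2pt\noindent
\emph{From now on $c,C$ depend only on $s,a,b,\Omega$, all statements are made for $\eps$ small enough, and $o(1)$ denotes a quantity which tends to $0$ as $\eps\to0$, uniformly in $f$ and in the spikes under consideration.}
\vskip2pt\noindent
We truncate $f_-$ by setting $h(t)=f_-(t)\big[1-((\kappa t-1)^+)^2\big]$. Thus $h=f_-$ in $[0,1/\kappa]$, $h\ge0$ in $[0,2/\kappa]$, $h<0$ beyond $2/\kappa$, and
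\begin{equation}\label{h}
h-th'\ge cf_-,\qquad |th'|\le Cf_-,\qquad h'\ge-C\qquad\text{in $(0,2/\kappa]$}.
\end{equation}
Let $h_1\in C^1(\R)$ be equal to $h$ in $[\sigma,\infty)$, constant in $(-\infty,\sigma/2]$, and such that $0\le h_1'\le h'$ in $(0,\sigma]$. Then $h_1(t)\ge h(t^+)$, and $h_1-th_1'\ge c$ in $(-\infty,2/\kappa]$. The function
\[g_0(t)=f_+(t^+)-\beta h(t^-)+\beta h_1(-t)\]
is nonnegative and vanishes for $t\le-\sigma$. Where $v\le1/\kappa$, equation \eqref{resc} reads $Lv=\beta h_1(v)-g_0(-v)$.
\vskip2pt\noindent
Let $g$ be the mollification of $g_0$ at scale $\nu$, and $\cG(t)=\int_{-\infty}^tg$. Then $g\ge0$, and $g(t)=0$ for $t\le-2\sigma$. On $\{|t|\le T_0-1\}$ we have $|g'(t)|\le C|t|^{a'-1}$, and $g\to(t^+)^a$ as $\eps\to0$, uniformly and in $C^1$ away from $0$.

\begin{definition}\label{spike}
A spike of level $\tau\in J$ in the field $w\in C^1(\overline B)$ is a pair $(u,\xi)\in C^1(\overline B)\times\R^N$ such that
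\[u=I\rho-w\ \text{ and }\ \rho=g(u)+\xi\cdot Z\ \text{ in $\overline B$},\qquad \int uZ=0,\]
and
\begin{equation}\label{close}
\|u-U_\tau\|_{C^1(\overline B)}+|\xi|\le\delta.
\end{equation}
We call $\rho$ its charge and $\mathsf e=\frac12\int\rho I\rho-\int_B\cG(u)$ its energy.
\end{definition}

\noindent
We now choose $\delta\in(0,\sigma)$. Given $u,\tilde u\in C^1(\overline B)$, let $V=\int_0^1g'(\theta u+(1-\theta)\tilde u)\,d\theta$ in $B$. Lemma \ref{kato}, applied near the sphere $\{U_\tau=0\}$, and uniform convergence elsewhere show that
\begin{equation}\label{Vconv}
\|V-V_\tau\|_*\to0\quad\text{as}\quad \eps+\|u-U_\tau\|_{C^1}+\|\tilde u-U_\tau\|_{C^1}\to0,
\end{equation}
uniformly in $\tau\in J$. In the same way, with respect to $\|\cdot\|_*$, $V_\tau$ is continuous in $\tau$ and is a limit of bounded functions. For $\omega\in C(\overline B)$ consider the linear system
\begin{equation}\label{loc}
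\psi=I(V\psi+\zeta\cdot Z)-\omega,\qquad \int\psi Z=0,\qquad (\psi,\zeta)\in C(\overline B)\times\R^N.
\end{equation}
With $V_\tau$ in place of $V$, the associated operator is a compact perturbation of the identity. It is also injective. Indeed, $\int Z\otimes\nabla U_\tau$ is a nonzero multiple of the identity matrix, so for $\omega=0$ testing with $V_\tau\nabla U_\tau$ gives $\zeta=0$, and then Lemma \ref{nondeg} and the constraint give $\psi=0$. By \eqref{Vconv}, if $\delta$ is small and $u,\tilde u$ are $\delta$-close to $U_\tau$ in $C^1(\overline B)$, then \eqref{loc} has a unique solution, and
\begin{equation}\label{inv}
\|\psi\|_\infty+|\zeta|+\|V\psi+\zeta\cdot Z\|_*\le C\|\omega\|_\infty.
\end{equation}
Given a spike, we take $V=g'(u)$ in \eqref{loc} and set $\cR\omega=V\psi+\zeta\cdot Z$. This is the variation of the charge caused by a variation $\omega$ of the field. For $V=V_\tau$ and $\omega=\tau$ it equals $\tau\partial_\tau\rho_\tau$ by \eqref{der}, and has integral $\gamma m(\tau)>m(\tau)$. So, for small $\delta$,
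\begin{equation}\label{gain}
\int(\cR w-\rho)\ge c\qquad\text{whenever $\|w-\tau\|_{L^\infty(B)}\le\delta$.}
\end{equation}
Reducing $\delta$ once more, we obtain that for every spike:
\begin{itemize}[leftmargin=1cm]
\item $\rho\ge0$, $\rho=0$ outside $B_{R-1}$, and $m(\tau)/2\le\int\rho\le2m(\tau)$;
\item the matrix $\int Z\otimes\nabla u$ is invertible;
\item $\{u=0\}$ is a radial graph over the sphere, with $u>0$ inside and $u<0$ outside.
\end{itemize}
The last property uses only \eqref{close}.

\begin{lemma}\label{one}
Every spike satisfies $\|I\rho\|_{C^{1,\vartheta}}\le C$ and
\begin{equation}\label{lip}
\|u-U_\tau\|_{L^\infty(B)}+|\xi|+\|\rho-\rho_\tau\|_*+|\mathsf e-e(\tau)|\le C\|w-\tau\|_{L^\infty(B)}+o(1).
\end{equation}
Moreover, there is a constant $\delta'\in(0,\delta)$ such that, if $\tau\in J$ and $\|w-\tau\|_{C^1(\overline B)}\le\delta'$, then a spike of level $\tau$ in the field $w$ exists, and every such spike satisfies \eqref{close} strictly.
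\end{lemma}
\begin{proof}
The first bound holds because $\rho$ is bounded in $C^{a'}$. The pair $(U_\tau,0)$ is a spike in the field $w^0=\tau+I(g(U_\tau)-\rho_\tau)$, and $w^0=\tau+o(1)$ in $C^1(\overline B)$. The difference $(u-U_\tau,\xi)$ solves \eqref{loc} with $\tilde u=U_\tau$ and $\omega=w-w^0$. So \eqref{inv} gives \eqref{lip}.
\vskip2pt\noindent
Since $u-U_\tau=I(\rho-\rho_\tau)-(w-\tau)$, interpolation shows that the left-hand side of \eqref{close} is at most $\delta/2$ when $\delta'$ is small. For existence, we continue $(U_\tau,0)$ along the segment from $w^0$ to $w$. The set of fields on the segment which carry a spike is closed, by the $C^{1,\vartheta}$ bound. It is open by \eqref{inv} and the implicit function theorem in $C(\overline B)\times\R^N$, since $g$ is smooth and the nearby solutions are close in $C^1(\overline B)$ by the bootstrap.
\end{proof}

\section{Configurations of spikes}\label{sec4}

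\noindent
We use three more radii, $2R<r_1<r_2<\Lambda$. They are chosen in this order, each large with respect to the previous ones, and depend only on $s,a,b,\Omega$. The constants $c,C$ do not depend on them, while the smallness of $\eps$ and the terms $o(1)$ may. The same convention applies to the auxiliary radius $T$ below. \emph{No estimate depends on the number of spikes.}
\vskip2pt\noindent
Given centers $x_1,\dots,x_n\in D$, $n\ge0$, we set
\[B^i_r=B_r(x_i),\quad B^i=B^i_R,\quad D_r=D\setminus\bigcup_i\overline{B^i_r},\quad d_i=\dist\big(x_i,D^c\cup\{x_j:j\ne i\}\big),\quad Z_i=Z(\cdot-x_i).\]
We write $\bar h(v)$ for the function equal to $h_1(v)$ in the balls $B^i$ and to $h(v)$ in $D_R$. Likewise we define $\bar h'(v)$ and $\bar H(v)$, using primitives of $h$ and $h_1$ which agree in $[\sigma,\infty)$.

\begin{definition}\label{state}
A state consists of centers $x_i$ with $d_i\ge\Lambda$, weights $t_i\in[0,1]$, a function $v\in C^0_s(\overline D)\setminus\{0\}$ with $v\ge0$ in $D_R$, and spikes $(u_i,\xi_i)$ translated to $B^i$, with charges $\rho_i$ and energies $\mathsf e_i$, such that:
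\begin{enumerate}
\item $v=G_D\big(\beta\bar h(v)-\sum_it_i\rho_i\big)$;
\item $(u_i,\xi_i)$ is a spike in the field $w_i=v+t_iI\rho_i$, of level $\tau_i=w_i(x_i)\in J$.
\end{enumerate}
We set $M=\max v$, and define the energy of the state as
\[\cE=\frac{\|v\|^2}{2}-\beta\int_D\bar H(v)+\sum_it_i\Big[\frac{1-t_i}{2}\int\rho_iI\rho_i-\int_{B^i}\cG(u_i)\Big].\]
\end{definition}

\noindent
Note that $u_i=(1-t_i)I\rho_i-v$. A state with $n=0$ exists, because $(\varphi_1,2/\kappa)$ is a sub-supersolution pair for $Lv=\beta h(v)$ (see \cite[Lemma 3.2]{FI} for $s<1$). We begin with a priori estimates:

\begin{lemma}\label{apr}
Every state has the following properties.
\begin{enumerate}
\item $v\ge-C$ and $\kappa/8\le M\le2/\kappa$. If $n=0$, then $M\ge1/\kappa$.
\item Let $T\ge\Lambda$ be fixed and $d_i\ge T$. Then $\|w_i-\tau_i\|_{C^1(\overline{B^i})}\le\delta'$ and, for a constant $c_1\in(0,1/8)$,
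\[|w_i-\tau_i|\le C\frac{|x-x_i|}{T}+o(1)\ \text{ in $B^i_{T/4}$},\qquad v\ge\frac\kappa8\ \text{ in $B^i_{2c_1T}\setminus B^i_{R-1}$}.\]
\item Let $S=D^c\cup\{x_j:t_j=1\}$. For all $y\in D$ and all $i$,
\[v(y)\le M-\frac{c}{(1+\dist(y,S))^{\mu}}+o(1),\qquad w_i(y)\le M-\frac{c}{(1+\dist(y,S\setminus\{x_i\}))^{\mu}}+o(1).\]
\item $|\mathsf e_i-e(\tau_i)|\le C\Lambda^{-1}(M-\tau_i)+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $Lv\le0$ in $\{v>2/\kappa\}$, so $v\le2/\kappa$. In $B^i$ we have $v\ge-u_i\ge-C$. If $n=0$ and $M<1/\kappa$, then $h(v)\ge cv$, and testing with $\varphi_1$ gives $\lambda_1\ge c\beta$, which is false for small $\eps$. For $n\ge1$, the bound $M\ge\kappa/8$ will follow from $(ii)$.
\vskip2pt\noindent
We prove $(ii)$. We have $|w_i|\le C$ in $\R^N$ and $Lw_i=\beta\bar h(v)$ in $B^i_{T/2}$. So $w_i=Pw_i+o(1)$ in this ball, and \eqref{pois} gives the estimate on $|w_i-\tau_i|$. By \eqref{lip}, $I\rho_i\le\tau_i/4+C/\Lambda+o(1)$ outside $B^i_{R-1}$. Hence $v\ge\tau_i/2\ge\kappa/8$ in the stated annulus, if $c_1$ is small. In particular $Lw_i=\beta h_1(w_i-t_iI\rho_i)$ in $B^i_{2R}$. By the bootstrap $w_i$ is bounded in $C^{1,\vartheta}(\overline{B^i})$, and interpolation gives the $C^1$ estimate.
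\vskip2pt\noindent
For the second inequality of $(iii)$, let $z$ be a point of $S\setminus\{x_i\}$ nearest to $y$. If $z=x_j$, set $\varrho=\rho_j$. Otherwise $z\in\partial D$. Since $\lambda_1\le\eps^2$, $D$ is a large dilate of $\Omega$, so a unit ball $B'\subset D^c$ touches $z$. In this case set $\varrho=c\chi_{B'}$, with $c$ so small that $I\varrho\le\kappa/16$. In both cases $I\varrho(y)\ge c(1+|y-z|)^{-\mu}$. Let $A=B_r(x_i)\cup B_r(z)$ with $r=\beta^{-1/N}$. The function $W=w_i+I\varrho$ satisfies
\[LW\le C\beta\ \text{ in $D$},\qquad W\le M\ \text{ in $D^c$},\qquad W\le M+Cr^{-\mu}\ \text{ in $A^c$}.\]
The maximum principle in $A\cap D$ gives $W\le M+Cr^{-\mu}+C\beta I\chi_A\le M+o(1)$ in $\R^N$, as required. The first inequality is proved in the same way, with $W=v+I\varrho$.
\vskip2pt\noindent
In particular $M+o(1)-w_i\ge0$ in $\R^N$. Applying \eqref{pois} to this function in $B^i_{\Lambda/2}$, we find $|w_i-\tau_i|\le C\Lambda^{-1}(M-\tau_i)+o(1)$ in $B^i$. Now \eqref{lip} gives $(iv)$.
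\end{proof}

\noindent
For fixed $\alpha,\nu,n$, the set of states is compact and $\cE$ is continuous on it. This follows from Lemma \ref{apr} $(i)$, the compactness of $G_D$, and the uniform $C^{1,\vartheta}$ bound on $u_i=I\rho_i-w_i$.
\vskip2pt\noindent
For the rest of the section, let $n\ge1$. The functions we deal with may be negative near the centers, so we adapt the order cone. Let $\cP$ be the closed convex cone of all $z\in C^0_s(\overline D)$ such that $z\ge0$ in $D_{r_1}$ and
\begin{equation}\label{cone}
2\cdot3^{N+2}\int_{B^i_{r_1}}|z|\le\int_{B^i_{r_2}\setminus B^i_{r_1}}z\qquad\text{for all $i$}.
\end{equation}
Then $z\in{\rm int}\,\cP$ if and only if these inequalities are strict and $\inf_{D_{r_1}}z/{\rm d}_D^s>0$. Also, $\cP\cap(-\cP)=\{0\}$.

\begin{lemma}\label{perf}
Let $z\in C^0_s(\overline D)$ satisfy \eqref{cone} strictly, with $Lz\in L^\infty(D)$ and $z>0$ in $\overline{B^i_{3r_2}}\setminus B^i_{r_1}$ for all $i$.
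\begin{enumerate}
\item If $Lz\ge0$ in $D_{2r_2}\cap\{z<0\}$, then $z\in\cP$.
\item If $z\in\cP$ and $Lz\ge-Cz$ in $D_{2r_2}$, then $z\in{\rm int}\,\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tilde z=z\chi_{D_{r_2}}$. We claim that $L\tilde z\ge Lz$ in $D_{2r_2}$. For $s=1$ this is clear. For $s<1$ and $x\in D_{2r_2}$, the kernel $|x-y|^{-N-2s}$ varies by a factor at most $3^{N+2}$ as $y$ ranges in $B^i_{r_2}$. So $\int_{B^i_{r_2}}z(y)|x-y|^{-N-2s}dy\ge0$ by \eqref{cone}, which proves the claim. Now $(i)$ is the weak maximum principle for $\tilde z$ in $D_{2r_2}\cap\{z<0\}$. Statement $(ii)$ follows from the strong maximum principle and Hopf's lemma for $\tilde z\ge0$ in the connected set $D_{2r_2}$.
\end{proof}

\noindent
By Lemma \ref{apr}, if $r_2/r_1$ is large, then Lemma \ref{perf} applies to $v-\underline v$ whenever $\underline v\in G_D(L^\infty(D))$ and $0\le\underline v\le\kappa/16$. Since $Lv\ge0$ in $D_R$, we get $v\in{\rm int}\,\cP$ and $\inf_{D_R}v/{\rm d}_D^s>0$. For such $\underline v$ we also get
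\begin{equation}\label{comp}
L\underline v\le Lv\ \text{ in $D_R\cap\{v<\underline v\}$}\quad\Longrightarrow\quad \underline v\le v\ \text{ in $D_R$}.
\end{equation}
As a first consequence,
\begin{equation}\label{low}
M\le1/\kappa\quad\Longrightarrow\quad v\ge\frac{\kappa}{32}\varphi_1\ \text{ in $D_R$}.
\end{equation}
Indeed, $v\ge\theta\varphi_1$ in $D_R$ for some $\theta>0$, and then $Lv\ge c\beta v\ge L(2\theta\varphi_1)$ there. So by \eqref{comp} we can double $\theta$ as long as $\theta\le\kappa/32$.
\vskip2pt\noindent
We turn to the linearization of Definition \ref{state}. Let $\cR_i$ be the operator $\cR$ of the $i$-th spike. For data $F\in L^\infty(D)$, $p_i\in C(\overline{B^i})$ and unknowns $z\in C^0_s(\overline D)$, $q_i\in C(\overline{B^i})$, consider
\begin{equation}\label{lin}
\begin{cases}
Lz=\beta\bar h'(v)z-\sum_iq_i+F&\text{in $D$}\\
q_i=t_i\cR_i\omega_i-p_i,\quad\text{where }\omega_i=z+Iq_i.
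\end{cases}
\end{equation}
The state itself provides a solution, namely $z=v$, $q_i=t_i\rho_i$, $\omega_i=w_i$, with data
\[F_0=\beta\big(\bar h(v)-v\bar h'(v)\big),\qquad p_i^0=t_i(\cR_iw_i-\rho_i).\]
By \eqref{h} and the choice of $h_1$ we have $0\le F_0\le C\beta$ in $D$, and
\begin{equation}\label{F0}
\beta|h'(v)|v\le CF_0\ \text{ in $D_R$},\qquad F_0\ge c\beta\ \text{ and }\ |\bar h'(v)|\le C\ \text{ in $\{v\ge\sigma\}\cup\textstyle\bigcup_iB^i$}.
\end{equation}
By \eqref{inv} and \eqref{gain}, there is a constant $K$ such that the inequality $\|p\|_*\le K\int p$ holds for $p=\rho_i$, and also for all $p\in C(\overline{B^i})$ with $\|p-(\cR_iw_i-\rho_i)\|_*\le1/K$. We say that the data are \emph{admissible} if
\[\lambda F_0\le F\le3\lambda F_0\ \text{ for some $\lambda\ge0$},\qquad \|p_i\|_*\le K\int p_i\ \text{ for all $i$}.\]
Admissible data form a convex cone which contains $(F_0,p_i^0)$. The following maximum principle is the main step of the proof.

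\begin{lemma}\label{mp}
If $(z,q_i)$ solves \eqref{lin} with admissible data, then $z\in\cP$ and $\omega_i(x_i)\ge-C\int p_i$ for all $i$.
\end{lemma}
\begin{proof}
\emph{Step 1.} We assume that $z\in\cP$. We show that the bound on $\omega_i(x_i)$ holds, and that $z\in{\rm int}\,\cP$ if $\lambda>0$.
\vskip2pt\noindent
Fix $i$, take $x_i=0$ and drop the index. Let $G$, $P$ refer to the ball $B_\ell$, $\ell=c_1\Lambda$. By Lemma \ref{apr} $(ii)$ and \eqref{F0}, we have $|\bar h'(v)|\le C$ and $c\lambda\beta\le F\le C\lambda\beta$ in $B_\ell$. For $s<1$, the Poisson kernel is a multiple of $(\ell^2-|x|^2)^s(|y|^2-\ell^2)^{-s}|x-y|^{-N}$. It varies by a factor at most $3^{N+2}$ as $y$ ranges in any of the other balls $B^j_{r_2}$. So \eqref{cone} gives $Pz^-\le\frac12Pz^+$, that is, $P|z|\le3Pz$. For $s=1$ this is obvious. Set
\[A=Pz(0)+\lambda\beta\ell^{2s}\ge0,\qquad E=\int p\ge0,\qquad \zeta=Pz+GF.\]
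By Lemma \ref{pot},
\[cA\le\zeta\le CA,\qquad P|z|\le CA\qquad\text{in $B_{\ell/2}$}.\]
In $B_\ell$ we have $z=\zeta-Gq+\beta G(\bar h'(v)z)$. Hence $|z|\le W+C\beta G|z|$, where $W=P|z|+C\lambda\beta\ell^{2s}+\|q\|_*$. Since $GW\le C\ell^{2s}W$ by \eqref{pois} and $\beta$ is small, iteration gives $|z|\le2W$. Therefore $\beta G|z|\le\Lambda^{-\mu}W$. Using also the last estimate of Lemma \ref{pot}, we obtain
\begin{equation}\label{om}
|\omega-\zeta|\le C\Lambda^{-\mu}(A+\|q\|_*)\qquad\text{in $B_{\ell/2}$}.
\end{equation}
By \eqref{inv}, $\|q+p\|_*\le C\|\omega\|_{L^\infty(B)}\le CA+C\Lambda^{-\mu}\|q\|_*$. Since $\|p\|_*\le KE$ and $\Lambda$ is large, it follows that
\[\|q\|_*\le C(A+E),\qquad \|q+p\|_*\le CA+C\Lambda^{-\mu}E.\]
Then \eqref{om} gives, in $B_{\ell/2}$,
\[\omega\ge cA-C\Lambda^{-\mu}E,\qquad |z|\le C(A+E).\]
This proves the bound on $\omega(0)$. Next, for $2R\le|y|<\ell/2$,
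\begin{align*}
z(y)&=\omega(y)+Ip(y)-I(q+p)(y)\\
&\ge cA-C\Lambda^{-\mu}E+I(y)\Big[\Big(1-\frac{C}{|y|}-C\Lambda^{-\mu}\Big)E-CA\Big].
\end{align*}
If $r_1$ is large, and $\Lambda$ is large with respect to $r_2$, we conclude that
\[z(y)\ge c(A+E)|y|^{-\mu}\qquad\text{for $r_1\le|y|\le3r_2$}.\]
So the right-hand side of \eqref{cone} is at least $c(A+E)(r_2^{2s}-r_1^{2s})$, while the left-hand side is at most $C(A+E)r_1^N$. If $\lambda>0$, then $A>0$, and \eqref{cone} is strict provided $r_2$ is large with respect to $r_1$. By \eqref{h}, $Lz\ge-Cz$ in $D_{2r_2}$. Lemma \ref{perf} $(ii)$ now gives $z\in{\rm int}\,\cP$.
\vskip2pt\noindent
\emph{Step 2.} We show that $z\in\cP$. Since $v\in{\rm int}\,\cP$, there is a least $\theta\ge0$ such that $z+\theta v\in\cP$. The pair $(z+\theta v,q_i+\theta t_i\rho_i)$ has admissible data, with parameter $\lambda+\theta$. If $\theta>0$, then Step 1 gives $z+\theta v\in{\rm int}\,\cP$, contradicting minimality.
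\end{proof}

\noindent
We can now deform states. Write their equations as
\begin{equation}\label{sys}
v-G_D\Big(\beta\bar h(v)-\sum_jt_j\rho_j\Big)=0,\qquad \rho_j-g(u_j)-\xi_j\cdot Z_j=0,\qquad \int u_jZ_j=0,
\end{equation}
with $u_j=(1-t_j)I\rho_j-v$ and unknowns $v\in C^0_s(\overline D)$, $\rho_j\in C(\overline{B^j})$, $\xi_j\in\R^N$. Near a state, the left-hand sides define a $C^1$ map, because $\inf_{D_R}v/{\rm d}_D^s>0$ and $th'(t)$ is continuous up to $t=0$. Its differential is a compact perturbation of the isomorphism
\[(z,\eta_j,\zeta_j)\mapsto(z,\eta_j+g'(u_j)z,\zeta_j).\]
An element of its kernel gives a solution of \eqref{lin} with zero data, where $q_j=t_j\eta_j$ and $\eta_j=\cR_j\omega_j$. By Lemma \ref{mp}, $\pm z\in\cP$, so $z=0$. Then $q_j=0$ and $\omega_j=0$, so that $\eta_j=0$ and $\zeta_j=0$ by \eqref{inv}. Thus the implicit function theorem applies to \eqref{sys}.
\vskip2pt\noindent
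For the nearby solutions it provides, $v\ge0$ in $D_R$. Moreover $u_j$ varies continuously in $C^1$ by the bootstrap, and \eqref{close} persists, since it is strict by Lemmas \ref{one} and \ref{apr} $(ii)$. So these solutions are states as long as $t_j\in[0,1]$, $\tau_j\in J$ and $d_j\ge\Lambda$.

\begin{lemma}\label{weight}
Let a state have all levels at least $\kappa/2$. Let $T\ge\Lambda$ be fixed and $d_i\ge T$. Then the state lies on a $C^1$ curve of states parametrized by $t=t_i\in[0,1]$, along which the centers and the other weights are constant. On this curve:
\begin{enumerate}
\item $\dot\tau_j\le0$ for $j\ne i$, and $M(t)\le M(0)+o(1)$;
\item $|\dot\tau_j|\le CT^{-\mu}$ for all $j$;
\item $\dot\cE=\mathsf e_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The curve exists locally. The functions $z=-\dot v$ and $q_j=-\frac{d}{dt}(t_j\rho_j)$ solve \eqref{lin} with the admissible data $F=0$, $p_i=\rho_i$, and $p_j=0$ for $j\ne i$. Moreover $\omega_j(x_j)=-\dot\tau_j$. By Lemma \ref{mp}, $\dot v\le0$ in $D_{r_1}$ and $\dot\tau_j\le0$ for $j\ne i$.
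\vskip2pt\noindent
To prove $(ii)$, we compare $(z,q_j)$ with an explicit approximation. Let $\chi$ be the characteristic function of $B^i_{c_1T}$, and set
\[z^1=G_D\big(\rho_i+\beta\chi\bar h'(v)G_D\rho_i\big),\qquad q^1_i=-\rho_i,\qquad q^1_j=0\ \ (j\ne i),\qquad \omega^1_j=z^1+Iq_j^1.\]
The difference $(z^1-z,q_j^1-q_j)$ solves \eqref{lin} with data
\[F^1=\beta\bar h'(v)\big(\chi G_D\rho_i-z^1\big),\qquad p^1_j=t_j\cR_j\omega_j^1.\]
We have $|z^1-G_D\rho_i|\le C\beta T^{2s}\le T^{-\mu}$. Also, $G_D$ lies between the Green function of $B^i_T$ and $I$. Hence $|\omega^1_j|\le CT^{-\mu}$ in $B^j$ for all $j$, and $|\chi G_D\rho_i-z^1|\le CT^{-\mu}$ in $D$. By \eqref{F0}, the inequality
\begin{equation}\label{F1}
|F^1|\le CT^{-\mu}F_0
\end{equation}
holds in $B^i_{2c_1T}$ and in all the balls $B^j$. Now let $x\in D_R\setminus B^i_{2c_1T}$. The function $G_D(x,\cdot)$ is nonnegative and $L$-harmonic in $B^i_{2c_1T}$, so Harnack's inequality gives $|z^1(x)|\le CT^{-N}G_D\chi(x)$. Besides, \eqref{comp} applies to $\underline v=cT^{-2s}G_D\chi\le\kappa/16$, because $L\underline v=0$ in $D_R\cap\{v<\kappa/8\}$. Thus $|z^1(x)|\le CT^{-\mu}v(x)$, and by \eqref{F0} inequality \eqref{F1} holds throughout $D$.
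\vskip2pt\noindent
Let $\theta=C'T^{-\mu}$, with $C'$ a large constant. By \eqref{F1}, \eqref{inv} and the choice of $K$, both sets of data $\theta(F_0,p^0_j)\pm(F^1,p^1_j)$ are admissible. Lemma \ref{mp} gives
\[\theta\tau_j\pm(\omega_j^1-\omega_j)(x_j)\ge-C\theta,\]
which proves $(ii)$.
\vskip2pt\noindent
By $(ii)$ and Lemma \ref{apr}, the levels remain between $\kappa/2-C\Lambda^{-\mu}$ and $2/\kappa+o(1)$, hence away from the endpoints of $J$. Since the set of states is compact, the curve extends to $[0,1]$.
\vskip2pt\noindent
We complete the proof of $(i)$. We know that $v(t)\le M(0)$ in $D_{r_1}$. If $M(t)>M(0)$, then $M(t)$ is attained at some $y\in\overline{B^j_{r_1}}$. The Poisson measure of $B_{3r_1}(y)$ at $y$ gives mass at least $c$ to the set $\{3r_1\le|x-y|\le4r_1\}\subset D_{r_1}$. Since $Lv\le C\beta$, we get $M(t)\le cM(0)+(1-c)M(t)+o(1)$, as required.
\vskip2pt\noindent
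Finally, $\int\dot u_jZ_j=0$, so $\int g(u_j)\dot u_j=\int\rho_j\dot u_j$. Therefore
\[\dot\cE=\sum_jt_j\int\rho_j\big[-\dot v+(1-t_j)I\dot\rho_j-\dot u_j\big]+\Big(\frac12-t\Big)\int\rho_iI\rho_i-\int_{B^i}\cG(u_i).\]
The square bracket equals $I\rho_i$ for $j=i$ and vanishes otherwise. This gives $(iii)$.
\end{proof}

\section{Nodal solutions}\label{sec5}

\noindent
A nodal domain of $u$ is a connected component of $\{x\in\Omega:u(x)\ne0\}$. We can now state and prove our main result.

\begin{theorem}\label{main}
Let $0<s\le1$, $N\ge2$, $N>2s$, and let $\Omega\subset\R^N$ be a bounded $C^{1,1}$ domain. Let ${\bf H}$ hold. There is $\beta_0>0$, depending only on $s,a,b,\Omega$, with the following property. Assume that $a<b$ or, more generally, that
\begin{equation}\label{asym}
\limsup_{t\to0^+}\frac{|f(-t)|}{f(t)}<\beta_0.
\end{equation}
Then, for every sufficiently large integer $k$, problem \eqref{p} has a solution $u^{(k)}$ with exactly $k$ positive nodal domains and exactly one negative nodal domain. Moreover $u^{(k)}\to0$ in $C^0_s(\overline\Omega)$ as $k\to\infty$.
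\end{theorem}
\begin{proof}
By ${\bf H}$, $f(\alpha)=\alpha^{a+o(1)}$ and $|f(-\alpha)|=\alpha^{b+o(1)}$ as $\alpha\to0$. So $a<b$ implies \eqref{asym}. Furthermore,
\[\frac{\lambda_1}{\beta}=\frac{\lambda_1(\Omega)\,\alpha}{|f(-\alpha)|}\to0,\qquad \beta|D|=|\Omega|\,\frac{|f(-\alpha)|}{\alpha}\Big(\frac{f(\alpha)}{\alpha}\Big)^{\frac{\mu}{2s}}\to\infty.\]
By continuity, for all large $k$ we can choose $\alpha=\alpha_k\to0$ such that
\begin{equation}\label{k}
\beta|D|=k.
\end{equation}
The arguments of Sections \ref{sec3}, \ref{sec4} and those below require only that $\eps<\eps_0$, for some $\eps_0=\eps_0(s,a,b,\Omega)$. We set $\beta_0=\eps_0/2$. By \eqref{eps} and \eqref{asym}, $\eps<\eps_0$ for all large $k$ and small $\nu$.
\vskip2pt\noindent
Let $\cA$ be the set of states with $n\le k$, all weights equal to $1$, and all levels at least $\kappa/2$. It is nonempty and compact. We fix a state which maximizes
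\[\cE-n\,e(\kappa)\]
over $\cA$, and test it by means of two operations.
\vskip2pt\noindent
\emph{Removal.} Given a state in $\cA$, we lower $t_i$ from $1$ to $0$ by Lemma \ref{weight}. At $t_i=0$ we have $v=w_i>\sigma$ in $B^i$, so the $i$-th spike can be deleted without changing $v$ or $\cE$. The other levels have not decreased, so the new state is in $\cA$. The energy has dropped by $\int_0^1\mathsf e_i(t)\,dt$.
\vskip2pt\noindent
\emph{Insertion.} Consider a state in $\cA$ with $n<k$ and all levels at least $3\kappa/4$, and let $v(y)=M$. By Lemma \ref{apr} $(i)$ and $(iii)$, $M\ge3\kappa/4-o(1)$, and $\dist(y,S)\to\infty$ as $\eps\to0$. The proof of Lemma \ref{apr} $(ii)$, applied to $v$ around $y$, shows that $v$ is $\delta'$-close to $M$ in $C^1(\overline{B_R(y)})$. By Lemma \ref{one}, we can add at $y$ a spike of level $M$ and weight $0$, without changing $v$ or $\cE$. We then raise its weight to $1$. Lemmas \ref{apr} $(ii)$ and \ref{weight} apply with $T$ arbitrarily large. Together with \eqref{lip}, they show that all levels change by $o(1)$ and that the energy increases by $e(M)+o(1)$. The new state is in $\cA$.
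\vskip2pt\noindent
\emph{Step 1: all levels of the maximizer are at least $3\kappa/4$.} Removing the $i$-th spike and using maximality, we find $\int_0^1\mathsf e_i(t)\,dt\ge e(\kappa)$. By Lemmas \ref{apr} $(iv)$ and \ref{weight} $(ii)$,
\[\mathsf e_i(t)\le e(\tau_i(1))+C\Lambda^{-1}+C\Lambda^{-\mu}+o(1).\]
Since $e$ is strictly increasing and $\Lambda$ is large, the claim follows.
\vskip2pt\noindent
\emph{Step 2: $n=k$.} Otherwise, insertion and maximality give $e(M)\le e(\kappa)+o(1)$. Hence $M\le2\kappa$, and by Lemma \ref{apr} we have $n\ge1$ and $\tau_i\le3\kappa$ for all $i$. Since $h(t)/t$ is decreasing,
\[\beta\bar h(v)-\lambda_1v\ge\beta h(v^+)-\lambda_1v^+\ge\frac\beta4(2\kappa)^{b-1}v^+.\]
By \eqref{k}, the balls $B^i$ have total volume at most $C\beta|D|$, so $\int_{D_R}\varphi_1^2\ge c_\Omega|D|/2$. Testing the equation of $v$ with $\varphi_1$ and using \eqref{low}, we get
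\[2k\,m(3\kappa)\ge\sum_i\int\rho_i\varphi_1=\int_D\big(\beta\bar h(v)-\lambda_1v\big)\varphi_1\ge2^{-9}c_\Omega\kappa^b\beta|D|.\]
By \eqref{k}, this contradicts \eqref{kappa}.
\vskip2pt\noindent
\emph{Step 3: $1/d_i=o(1)$ and $\tau_i=M+o(1)$ for all $i$.} Remove the $i$-th spike. Let $M(t)$, $\tau_i(t)$, $\mathsf e_i(t)$ refer to the curve used for the removal, so that $M=M(1)$. The remaining levels are at least $3\kappa/4$, so we can insert a new spike. By maximality,
\[\int_0^1\mathsf e_i(t)\,dt\ge e(M(0))-o(1).\]
By Lemmas \ref{apr} $(iv)$ and \ref{weight} $(i)$, there is $t\in[0,1]$ such that
\[e(M(0))-o(1)\le\mathsf e_i(t)\le e(\tau_i(t))+\frac C\Lambda\big(M(0)-\tau_i(t)\big)+o(1).\]
Since $e'\ge c$ in $J$ and $\Lambda$ is large, this forces $\tau_i(t)\ge M(0)-o(1)$. On the other hand, all the other weights equal $1$, so Lemmas \ref{apr} $(iii)$ and \ref{weight} $(i)$ give
\[\tau_i(t)\le M(0)-c(1+d_i)^{-\mu}+o(1).\]
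Hence $1/d_i=o(1)$. Now Lemma \ref{weight} $(ii)$ applies with $T$ arbitrarily large, and yields
\[\tau_i(1)\ge M(0)-o(1)\ge M-o(1).\]
The opposite inequality is contained in Lemma \ref{apr} $(iii)$.
\vskip2pt\noindent
\emph{Step 4: $M<1/\kappa$.} By Step 3, Lemma \ref{apr} $(ii)$ and \eqref{lip}, we have $v(x_i+\cdot)=-U_M+o(1)$ on every fixed ball, uniformly in $i$. The quantity $\|v\|^2$ is at least the sum of the Dirichlet (or Gagliardo) integrals of $v$ over disjoint large balls around the centers. These integrals are lower semicontinuous under uniform convergence, and $\|U_M\|^2=\int\rho_MI\rho_M$. Therefore
\[\|v\|^2+\sum_i\int\rho_iv\ge k\Big(\int\rho_MI\rho_M-\int\rho_MU_M-o(1)\Big)=k\big(Mm(M)-o(1)\big).\]
The left-hand side equals $\beta\int_D\bar h(v)v$, which is at most $2\beta|D|M^{b+1}=2kM^{b+1}$. So $m(M)\le3M^b$, and \eqref{kappa} gives $M<1/\kappa$.
\vskip2pt\noindent
\emph{Step 5: $\xi_i=0$ for all $i$.} In \eqref{sys}, move the center of $Z_i$ with velocity $y\in\R^N$, keeping the balls fixed. The implicit function theorem gives a $C^1$ curve of solutions, with $u_j=-v$. Near $\partial B^i$ we have $g(-v)=0$ and $h_1(v)=h(v)$. So we may recenter $B^i$ without changing the equations or the energy. By Steps 1 and 3, the constraints on the levels and on the $d_j$ are strict, so for small displacements we obtain states in $\cA$. Maximality and the identities $\int u_jZ_j=0$ give
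\[0=\dot\cE=\sum_j\xi_j\cdot\int Z_j\dot u_j=-\xi_i\cdot\Big(\int Z_i\otimes\nabla u_i\Big)y.\]
The matrix is invertible and $y$ is arbitrary, so $\xi_i=0$.
\vskip2pt\noindent
\emph{Step 6: conclusion.} We have found $v\le1/\kappa$ which solves $Lv=\beta f_-(v)$ in $D_R$ and $Lv=\beta h_1(v)-g(-v)$ in each of the $k$ balls $B^i$. Keep $k$ fixed and let $\nu\to0$. Along a subsequence the centers converge, and $v$ converges in $C^0_s(\overline D)$. The spikes converge in $C^1$, because their $C^{1,\vartheta}$ bounds do not depend on $\nu$. The limit solves \eqref{resc}.
\vskip2pt\noindent
By \eqref{low}, the limit $v$ is positive in the connected set $D_R$. In each $\overline{B^i}$, the function $-v$ satisfies \eqref{close}, so it is positive inside a radial graph and negative outside it. Hence $\{v<0\}$ has exactly $k$ components, and $\{v>0\}$ is connected. Scaling back, we obtain a solution $u^{(k)}$ of \eqref{p} with the stated nodal domains and with
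\begin{equation}\label{size}
c\alpha_k\le\|u^{(k)}\|_\infty\le C\alpha_k.
\end{equation}
Thus $f(u^{(k)})\to0$ uniformly, and $u^{(k)}\to0$ in $C^0_s(\overline\Omega)$.
\end{proof}

\begin{remark}
For the reaction \eqref{model}, relation \eqref{k} reads $k=|\Omega|\alpha_k^{b-\gamma}$. So, by \eqref{size}, $\|u^{(k)}\|_\infty$ is of exact order $k^{-1/(\gamma-b)}$. Since ${\bf H}$ is local, one may add to \eqref{model} any $C^1$ function vanishing at $0$, with no restriction on its growth or parity. The theorem also covers $f(t)=(t^+)^a-\beta(t^-)^a$ for every fixed $\beta\in(0,\beta_0)$.
\end{remark}

\begin{remark}
Let $u_\pm$ be solutions of \eqref{p} such that $\pm u_\pm$ lie in the interior of the positive cone of $C^0_s(\overline\Omega)$. Then $u_-\le u^{(k)}\le u_+$ for all large $k$. So, under the hypotheses of Theorem \ref{main}, the solution set $\mathcal S(u_-,u_+)$ studied in \cite{FI} contains infinitely many nodal solutions. Our proof uses the linearity of the operator and does not cover the fractional $p$-Laplacian with $p\ne2$. It also leaves open the cases $N\le2s$ and $a\le1-2s$, and that of equal exponents with moderate asymmetry.
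\end{remark}

\begin{thebibliography}{99}

\bibitem{ABC} A. Ambrosetti, H. Brezis, G. Cerami, Combined effects of concave and convex nonlinearities in some elliptic problems, \emph{J. Funct. Anal.} {\bf 122} (1994) 519--543.

\bibitem{AWZ} W. Ao, J. Wei, J. Zeng, An optimal bound on the number of interior spike solutions for the Lin--Ni--Takagi problem, \emph{J. Funct. Anal.} {\bf 265} (2013) 1324--1356.

\bibitem{BL} A. Bahri, P.-L. Lions, Morse index of some min-max critical points. I. Application to multiplicity results, \emph{Comm. Pure Appl. Math.} {\bf 41} (1988) 1027--1037.

\bibitem{CHMV} J.A. Carrillo, F. Hoffmann, E. Mainini, B. Volzone, Ground states in the diffusion-dominated regime, \emph{Calc. Var. Partial Differential Equations} {\bf 57} (2018) art. 127; arXiv:1705.03519.

\bibitem{CPS} G. Cerami, D. Passaseo, S. Solimini, Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients, \emph{Comm. Pure Appl. Math.} {\bf 66} (2013) 372--413.

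\bibitem{CS} Z.-Q. Chen, R. Song, Estimates on Green functions and Poisson kernels for symmetric stable processes, \emph{Math. Ann.} {\bf 312} (1998) 465--501.

\bibitem{CZ} K.L. Chung, Z. Zhao, \emph{From Brownian motion to Schr\"odinger's equation}, Springer, Berlin (1995).

\bibitem{C} D.C. Clark, A variant of the Lusternik--Schnirelman theory, \emph{Indiana Univ. Math. J.} {\bf 22} (1972) 65--74.

\bibitem{DD} E.N. Dancer, Y. Du, On sign-changing solutions of certain semilinear elliptic problems, \emph{Appl. Anal.} {\bf 56} (1995) 193--206.

\bibitem{DY} E.N. Dancer, S. Yan, On the superlinear Lazer--McKenna conjecture, \emph{J. Differential Equations} {\bf 210} (2005) 317--351.

\bibitem{DQ} L.M. Del Pezzo, A. Quaas, A Hopf's lemma and a strong minimum principle for the fractional $p$-Laplacian, \emph{J. Differential Equations} {\bf 263} (2017) 765--778.

\bibitem{DYY} M.G. Delgadino, X. Yan, Y. Yao, Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations, \emph{Comm. Pure Appl. Math.} {\bf 75} (2022) 3--59.

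\bibitem{FI} S. Frassu, A. Iannizzotto, Extremal constant sign solutions and nodal solutions for the fractional $p$-Laplacian, arXiv:1911.06038.

\bibitem{H} N. Hirano, Existence of infinitely many solutions for sublinear elliptic problems, \emph{J. Math. Anal. Appl.} {\bf 278} (2003) 83--92.

\bibitem{IL} A. Iannizzotto, R. Livrea, Four solutions for fractional $p$-Laplacian equations with asymmetric reactions, arXiv:2010.13151.

\bibitem{K} R. Kajikiya, Multiple solutions of sublinear Lane--Emden elliptic equations, \emph{Calc. Var. Partial Differential Equations} {\bf 26} (2006) 29--48.

\bibitem{MP1} R. Molle, D. Passaseo, Infinitely many new curves of the Fu\v c\'ik spectrum, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 32} (2015) 1145--1171.

\bibitem{MP2} R. Molle, D. Passaseo, Infinitely many solutions for elliptic equations with non-symmetric nonlinearities, arXiv:2112.02298.

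\bibitem{RS} X. Ros-Oton, J. Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, \emph{J. Math. Pures Appl.} {\bf 101} (2014) 275--302.

\bibitem{S} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, \emph{Comm. Pure Appl. Math.} {\bf 60} (2007) 67--112.

\bibitem{W} Z.-Q. Wang, Nonlinear boundary value problems with concave nonlinearities near the origin, \emph{NoDEA Nonlinear Differential Equations Appl.} {\bf 8} (2001) 15--33.

\bibitem{ZZ} X. Zhong, W. Zou, Existence of infinitely many solutions for sublinear elliptic problems, \emph{Glasg. Math. J.} {\bf 54} (2012) 535--545.

\end{thebibliography}

\end{document}
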